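\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\spt}{\mathfrak{M}}
\newcommand{\csf}{\mathfrak{C}}
\newcommand{\hk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ccs}{\mathcal{C}_\mathrm{c}^\infty}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dVol}}
\newcommand{\normord}[1]{{:}#1{:}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
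\numberwithin{equation}{section}

\title{Optimal quantum $L^p$ inequalities in thermal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bostelmann, Cadamuro and Sangaletti found that the averaged Liouvillian density of a free field is bounded below with respect to the noncommutative $L^4$ norm. Which other exponents are admissible, and what are the best constants? For type~III factors we compute the optimal constant for every $2\le p\le\infty$. It follows that a nontrivial inequality holds for all $p>2$ if the energy density obeys a state-independent quantum energy inequality, and for no $p$ otherwise. For the massive scalar field on any static globally hyperbolic spacetime, and for any nonnegative test function, we prove the inequality in the full range $2<p\le\infty$ and determine the exact rate at which its constant diverges as $p\downarrow2$. At the endpoint, the inequality is replaced by a bound in terms of relative entropy.
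\end{abstract}

\section{Introduction}\label{sec:intro}

The energy density $h$ of a quantum field takes negative expectation values \cite{EGJ65}, but in many models its averages $h(f)$, $f\ge0$, are bounded below. Such state-independent \emph{quantum energy inequalities} (QEIs) are known for linear fields \cite{FE98,Few00} and in two-dimensional conformal theories \cite{FH05}.

In a thermal state of inverse temperature $\beta$, time evolution is generated by the Liouvillian. Its density is $\ell=h-JhJ$, where $J$ is the modular conjugation of the observable algebra $\M$ in the equilibrium vector $\Omega$. The second term is the energy density of the thermal bath, and because of it one cannot expect a QEI for $\ell$. Bostelmann, Cadamuro and Sangaletti \cite{BCS25} proposed to look instead for bounds
\begin{equation}\label{eq:lpineq}
  (\psi,\ell(f)\psi)\ \ge\ -C_p\,\|\psi\|_p^2
\end{equation}
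in the norm of the noncommutative space $L^p(\M,\Omega)$. They call \eqref{eq:lpineq} a \emph{nontrivial quantum $L^p$ inequality} if there is no corresponding upper bound. They showed that the bath term is $L^4$-bounded, so that a nontrivial $L^4$ inequality for $\ell(f)$ is equivalent to one for $h(f)$ \cite[Theorem~3.4]{BCS25}. From this they obtained nontrivial $L^4$ inequalities for the free scalar field on Minkowski space and on the Rindler wedge, when $f$ is the square of a test function \cite[Theorems~4.2 and~5.1]{BCS25}. They also showed that $p=2$ fails in both examples, and expressed the expectation that their results extend to other static spacetimes and dimensions.

In the present paper, we ask for the precise range and strength of \eqref{eq:lpineq}. The lower bound becomes stronger as $p$ decreases, while nontriviality becomes stronger as $p$ increases, so both ends of the range are of interest.

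Our first answer is model-independent. Let $\rho$ be the density of the equilibrium state, let $\lambda$ be the greatest lower bound of $h(f)$, and set $q=p/(p-2)$. If $\M$ is a type~III factor, the optimal constant in \eqref{eq:lpineq} is
\begin{equation}\label{eq:introconst}
  C_p=\big\|\rho^{1/2q}\,(h(f)-\lambda)\,\rho^{1/2q}\big\|_q ,\qquad 2\le p\le\infty,
\end{equation}
with $C_p=\infty$ if $\lambda=-\infty$ (Theorem~\ref{thm:const}). The reason is that an isometry in $\M$ can bring the energy of the system close to $\lambda$ without changing the state of the bath or any $L^p$ norm. For an unbounded field with the usual domain properties, there is thus a dichotomy: \emph{either $h(f)$ obeys a state-independent QEI, and $\ell(f)$ fulfills a nontrivial $L^p$ inequality exactly for $2<p\le\infty$; or it does not, and \eqref{eq:lpineq} fails for every $p$.}

Our second answer concerns the massive scalar field on an arbitrary static globally hyperbolic spacetime, with an arbitrary test function $f\ge0$, $f\neq 0$ (Theorem~\ref{thm:free}). We establish the first alternative there, and show that
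\begin{equation}\label{eq:introrate}
  \lim_{p\downarrow2}\,(p-2)\,C_p=\frac{2\Lambda(f)}{e\beta},
\end{equation}
where $\Lambda(f)$ is the largest ratio of averaged energy density to total energy among \emph{classical} solutions. Behind this lies an endpoint inequality for unit vectors,
\begin{equation}\label{eq:introent}
  (\psi,\ell(f)\psi)\ \ge\ -s\,S_{\mathrm{bath}}(\psi)-c_s ,
\end{equation}
in which $S_{\mathrm{bath}}(\psi)$ is the entropy of the bath relative to equilibrium. It holds for $s>\Lambda(f)/\beta$ and fails for $s<\Lambda(f)/\beta$.

Several ingredients are taken from the literature. The relation between $L^p$ norms and relative entropy is due to \cite{BST18,Jen18}; it was recently applied to quantum fields, with $p=4$ and $p=\infty$, in \cite{FS26}. Inequalities of a different form between energy densities and entropies appear in \cite{BCLR18}. Preparing states by isometries is a familiar use of the type~III property \cite{Yng05}. Our representation of $h(f)$ as an integral of positive operators is that of \cite{FE98,Few00}, extended to general $f\ge0$ by means of a theorem of Bony \cite{Bon05}.

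The paper is organized as follows. We prove \eqref{eq:introconst} in Section~\ref{sec:const}, and \eqref{eq:introrate} and \eqref{eq:introent} in Section~\ref{sec:free}. Section~\ref{sec:examples} returns to the models of \cite{BCS25}, and adds an interacting example and a counterexample. Section~\ref{sec:concl} lists what remains open. Two appendices supply an estimate for quadratic Hamiltonians and a parameter-dependent version of Bony's theorem.

\section{Optimal constants in quantum \texorpdfstring{$L^p$}{Lp} inequalities}\label{sec:const}

Let $\M$ be a von Neumann algebra on $\Hil$ with a cyclic and separating unit vector $\Omega$, state $\omega=(\Omega,\,\cdot\,\Omega)$, and modular objects $\Delta$, $J$. Throughout,
\begin{equation}
  2\le p\le\infty,\qquad \frac1q+\frac2p=1 .
\end{equation}
We use Haagerup's spaces $\mathcal L^r$ over $\M$ \cite{Ter81}, identifying $\Hil=\mathcal L^2$, $J\psi=\psi^\ast$ and $\Omega=\rho^{1/2}$ with $\rho\in\mathcal L^1$. The Araki--Masuda space $L^p(\M,\Omega)$ consists of the vectors $\psi=k\rho^{1/2q}$, $k\in\mathcal L^p$, with $\|\psi\|_p=\|k\|_p$ \cite{AM82,Jen18}; we put $\|\psi\|_p=\infty$ for all other vectors. These norms increase with $p$, starting from $\|\psi\|_2=\|\psi\|$, and are preserved by isometries in $\M$. The subspace $\M\Omega$ is dense in every $L^p(\M,\Omega)$.

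We describe the state of the bath in a vector $\psi$ by its mirror image on $\M$,
\begin{equation}
  \sigma_\psi(X)\coloneqq(J\psi,XJ\psi)=\tr(\psi X\psi^\ast),\qquad X\in\M .
\end{equation}
The following facts are proved in \cite[Sec.~3]{Jen18}, see also \cite{BST18}. For a unit vector $\psi$ and $2<p<\infty$, the norm $\|\psi\|_p$ is given by the sandwiched R\'enyi divergence $\tilde D_{p/2}$, and
\begin{equation}\label{eq:renyi}
  S(\sigma_\psi\|\omega)\ \le\ \tilde D_{p/2}(\sigma_\psi\|\omega)=q\log\|\psi\|_p^2\ \le\ D_{p/2}(\sigma_\psi\|\omega).
\end{equation}
Here $S$ is Araki's relative entropy, and $D_\alpha(\sigma\|\omega)=(\alpha-1)^{-1}\log\|\Delta_{\sigma,\omega}^{\alpha/2}\Omega\|^2$. Both $S$ and $\tilde D_\alpha$ decrease under restriction to a von Neumann subalgebra.

For positive $X\in\M$, set $\|X\|_{q,\omega}\coloneqq\|\rho^{1/2q}X\rho^{1/2q}\|_q$. If $X\ge0$ is selfadjoint and affiliated with $\M$, we define $\|X\|_{q,\omega}$ and $\sigma_\psi(X)$ as suprema over the truncations $\min(X,n)$. In particular,
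\begin{equation}\label{eq:special}
  \|X\|_{1,\omega}=\omega(X),\qquad \|X\|_{2,\omega}=\|\Delta^{1/4}X\Omega\|,\qquad \|X\|_{\infty,\omega}=\|X\|,
\end{equation}
where the second formula assumes $\Omega\in\dom X$. The bath term is controlled by a standard duality; for $p=4$, the upper estimate is that of \cite[Lemma~2.2]{BCS25}.

\begin{lemma}\label{lem:dual}
Let $X\ge0$ be selfadjoint and affiliated with $\M$. Then
\begin{equation*}
  \sup\{\sigma_\psi(X):\|\psi\|_p\le1\}=\|X\|_{q,\omega},
\end{equation*}
and the supremum may be restricted to $\psi\in\M\Omega$. If $q<\infty$, then $\|X\|_{q,\omega}\le\omega(X^q)^{1/q}$.
\end{lemma}
\begin{proof}
By interchanging suprema, we may take $X$ bounded. For $\psi=k\rho^{1/2q}$ we have $\sigma_\psi(X)=\tr(k^\ast k\,\rho^{1/2q}X\rho^{1/2q})$. As $k$ runs through the unit ball of $\mathcal L^p$, the element $k^\ast k$ runs through the positive part of the unit ball of $\mathcal L^{p/2}$. The formula therefore follows from the duality of $\mathcal L^{p/2}$ and $\mathcal L^q$, and the restriction to $\M\Omega$ from density.

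The last claim is clear for $q=1$. For $1<q<\infty$ and a unit vector $\psi$, restrict $\sigma_\psi$ and $\omega$ to the abelian algebra generated by $X$. By \eqref{eq:renyi} and monotonicity of $\tilde D_{p/2}$, the resulting Radon--Nikodym derivative has classical $L^{p/2}$ norm at most $\|\psi\|_p^2$. H\"older's inequality gives $\sigma_\psi(X)\le\|\psi\|_p^2\,\omega(X^q)^{1/q}$.
\end{proof}

Now let $T$ be a closed symmetric operator affiliated with $\M$; we have $T=h(f)$ in mind. On $\D_T\coloneqq\dom T\cap J\dom T$, consider the form $\ell_T$ of $T-JTJ$ and its optimal constant,
\begin{equation}\label{eq:cpdef}
  \ell_T[\psi]\coloneqq(\psi,T\psi)-(J\psi,TJ\psi),\qquad
  C_p(T)\coloneqq\sup\{-\ell_T[\psi]:\psi\in\D_T,\ \|\psi\|_p\le1\}.
\end{equation}
Let $\lambda_T$ be the infimum of $(\psi,T\psi)$ over unit vectors in $\dom T$. If $\lambda_T$ is finite, the Friedrichs extension $T_F$ exists and is again affiliated with $\M$. We can now state our first result.

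\begin{theorem}\label{thm:const}
Let $T$ be a closed symmetric operator with $\Omega\in\dom T$, affiliated with a type~III factor $\N\subset\M$ that contains the identity. Then for all $2\le p\le\infty$,
\begin{equation*}
  C_p(T)=\begin{cases}\|T_F-\lambda_T\|_{q,\omega}&\text{if }\lambda_T>-\infty,\\ \infty&\text{if }\lambda_T=-\infty.\end{cases}
\end{equation*}
The supremum in \eqref{eq:cpdef} may be restricted to $\psi\in\D_T\cap\M\Omega$.
\end{theorem}
\begin{proof}
If $\lambda_T$ is finite, then $-\ell_T[\psi]\le\sigma_\psi(T_F-\lambda_T)$ for $\psi\in\D_T$, and Lemma~\ref{lem:dual} gives the upper estimate.

For the converse, fix a real $\lambda>\lambda_T$ and a vector $\chi\in\dom T$ with $(\chi,(T-\lambda)\chi)<0$. Let $E_n\in\N$ be the spectral projection of $|T|$ for $[0,n]$. Since $E_n\chi\to\chi$ in the graph norm of $T$, the bounded selfadjoint operator $E_n(T-\lambda)E_n\in\N$ is not positive for large $n$. Its spectral projection $F$ for $(-\infty,0)$ then satisfies $0\ne F\le E_n$. As $\N$ is a $\sigma$-finite type~III factor, there is an isometry $V\in\N$ with $VV^\ast=F$. By construction,
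\begin{equation}
  V\Hil\subset\dom T,\qquad V^\ast TV\le\lambda .
\end{equation}
Let $A\in\M$ with $\|A\Omega\|_p\le1$, and set $\psi=VA\Omega$. Then $\psi\in\dom T$ and $J\psi\in\M'\Omega\subset\dom T$, so $\psi\in\D_T\cap\M\Omega$. Also $\|\psi\|_p\le1$ and $\sigma_\psi=\sigma_{A\Omega}$. If $\lambda_T$ is finite, we find
\begin{equation}
  -\ell_T[\psi]\ \ge\ \sigma_{A\Omega}(T_F-\lambda_T)-(\lambda-\lambda_T)\|A\Omega\|^2\ \ge\ \sigma_{A\Omega}(T_F-\lambda_T)-(\lambda-\lambda_T).
\end{equation}
Take the supremum over $A$, using Lemma~\ref{lem:dual}, and let $\lambda\downarrow\lambda_T$. If $\lambda_T=-\infty$, the choice $A=1$ gives $-\ell_T[\psi]\ge(\Omega,T\Omega)-\lambda$ with $\lambda$ arbitrary.
\end{proof}

If $T$ is selfadjoint and bounded below, the theorem and its proof remain valid with the form domain of $T$ in place of $\dom T$. The dichotomy announced in the introduction now follows.

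\begin{corollary}\label{cor:dichotomy}
In the situation of Theorem~\ref{thm:const}, suppose that $T$ is unbounded and that $\Omega\in\dom T^n$ for all $n$. Then $\ell_T$ is not $L^2$-bounded below, and the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is bounded below;
\item $\ell_T$ is $L^p$-bounded below for some $p\le\infty$;
\item $\ell_T$ fulfills a nontrivial quantum $L^p$ inequality for every $2<p\le\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim and (ii)$\Rightarrow$(i) follow from Theorem~\ref{thm:const} and \eqref{eq:special}, and (iii)$\Rightarrow$(ii) is trivial. Assume (i). All moments of $T_F$ in $\Omega$ are finite, so $C_p(T)<\infty$ for $p>2$ by Lemma~\ref{lem:dual}. Since $T$ is unbounded, $\lambda_{-T}=-\infty$. Hence $C_p(-T)=\infty$, i.e., $\ell_T=-\ell_{-T}$ is not $L^p$-bounded above.
\end{proof}

\section{Thermal states of the free field on static spacetimes}\label{sec:free}

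Let $\spt=\R\times\csf$ be globally hyperbolic, of any dimension, with metric $N^2\di t^2-\gamma$, where the smooth function $N>0$ and the Riemannian metric $\gamma$ on $\csf$ do not depend on $t$. The Klein--Gordon equation with mass $m>0$ reads $\ddot u+B^2u=0$, where
\begin{equation}
  B^2=-N\nabla^iN\nabla_i+m^2N^2\quad\text{on}\quad\hk\coloneqq L^2(\csf,N^{-1}\dvol_\csf).
\end{equation}
This operator is essentially selfadjoint on $\ccs(\csf)$; see \cite{San13} for this and for the construction of the thermal state. Its positive root satisfies $\|Bu\|\ge m\|Nu\|$. Thus $B$ is injective, but we do not assume a spectral gap. The conserved energy is $E[u]=\frac12(\|\dot u\|^2+\|Bu\|^2)$.

Set $K=\beta B$, $n=(e^K-1)^{-1}$, and let $\hk_0=\dom K^{-1/2}$ with the graph norm. The quasifree $\beta$-KMS state is given by the Araki--Woods representation \cite{Der06,Kay85a}. Here $\Hil$ is the symmetric Fock space over $\hk\oplus\bar\hk$, with vacuum $\Omega$ and annihilators $b$, and
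\begin{equation}
  a(v)=b\big((1+n)^{1/2}v\oplus0\big)+b^\ast\big(0\oplus\overline{n^{1/2}v}\big),\qquad v\in\hk_0 .
\end{equation}
The algebra $\M$ is generated by the Weyl operators $W(z)=\exp(a^\ast(z)-a(z))$, $z\in\hk_0$, and $\Delta=\Gamma(e^{-K}\oplus e^{\bar K})$. Let $\hk_c$ be the space of vectors whose spectral support for $K$ is compact in $(0,\infty)$. For $z\in\hk_c$, the operator $W(z)$ shifts the field $\phi$ by the smooth solution
\begin{equation}\label{eq:uz}
  u_z(t,\cdot)=2\re\big((2B)^{-1/2}e^{-itB}z\big),\qquad \beta E[u_z]=(z,Kz).
\end{equation}
These solutions are dense, in the energy norm, among the real solutions of finite energy.

The classical energy density is $h[u]=(\dot u^2+N^2|\nabla u|^2+m^2N^2u^2)/2N$. More generally, we allow $h[u](x)$ to be any positive definite quadratic form in $(u(x),\di u(x))$ that depends smoothly on $x\in\spt$. For $0\le f\in\ccs(\spt)$, $f\ne0$, define
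\begin{equation}
  Q_f[u]\coloneqq\int_\spt f\,h[u]\,\dvol_\spt,\qquad \Lambda(f)\coloneqq\sup_{u}\frac{Q_f[u]}{E[u]},
\end{equation}
the supremum running over nonzero real solutions of finite energy. Then $\Lambda(f)<\infty$ by conservation of energy, and $\Lambda(f)>0$ because a solution can be prescribed to be nonzero at any given point. By density, the supremum may be restricted to the $u_z$.

The quantum field $h$ is the corresponding Wick polynomial, normal ordered with respect to $\Omega$. We first consider $h(f)$ as a form on the space $\D_\infty$ of smooth vectors for $\di\Gamma\big((1+B)\oplus(1+\bar B)\big)$. This space is $J$-invariant, and it contains the vectors $W(z)\Omega$, $z\in\hk_c$, as well as all field polynomials applied to $\Omega$. In Section~\ref{sec:squares} we extend the form to that of a semibounded selfadjoint operator affiliated with $\M$, again denoted $h(f)$. Let $\D\supset\D_\infty$ consist of the $\psi$ such that $\psi$ and $J\psi$ are in its form domain. On $\D$ we consider the form $\ell(f)=h(f)-Jh(f)J$, and we write $C_p(f)\in[0,\infty]$ for the optimal constant in \eqref{eq:lpineq}.

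\begin{theorem}\label{thm:free}
Let $f\in\ccs(\spt)$ be nonnegative and not identically zero.
\begin{enumerate}[(a)]
\item $\ell(f)$ fulfills a nontrivial quantum $L^p$ inequality for every $2<p\le\infty$, but is not $L^2$-bounded below.
\item The optimal constants satisfy $\lim_{p\downarrow2}(p-2)\,C_p(f)=2\Lambda(f)/(e\beta)$.
\item For every $s>\Lambda(f)/\beta$ there is a constant $c$ such that
\begin{equation*}
  (\psi,\ell(f)\psi)\ge-s\,S(\sigma_\psi\|\omega)-c\qquad\text{for all unit vectors }\psi\in\D .
\end{equation*}
For $s<\Lambda(f)/\beta$ there is no such constant.
\item If $\M$ is a type~III factor, then $C_p(f)=\|h(f)-\inf\operatorname{spec}h(f)\|_{q,\omega}$ for all $2\le p\le\infty$.
\end{enumerate}
Parts (a)--(c) also hold with $\D_\infty$ in place of $\D$.
\end{theorem}
\begin{proof}
Let $s>\Lambda(f)/\beta$. In Section~\ref{sec:squares} we write $h(f)+c_0$, for a constant $c_0$, as a positive form $\ft$. In Section~\ref{sec:entropy} we show that $\ft[J\psi]\le sS(\sigma_\psi\|\omega)+c$ for unit vectors $\psi$, with some $c\ge0$. Since $(\psi,\ell(f)\psi)=\ft[\psi]-\ft[J\psi]$, the inequality in (c) follows.

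Now let $2<p<\infty$. For a unit vector $\psi$ we have $y\coloneqq\|\psi\|_p^2\ge1$. By \eqref{eq:renyi} and $\log y\le y/e$,
\begin{equation}
  -(\psi,\ell(f)\psi)\le sq\log y+c\le\Big(\frac{sq}{e}+c\Big)\|\psi\|_p^2 .
\end{equation}
Thus $C_p(f)\le sq/e+c$, and $C_\infty(f)$ is finite by monotonicity of the norms. Since $(p-2)q=p$, we also obtain $\limsup_{p\downarrow2}(p-2)C_p(f)\le2\Lambda(f)/(e\beta)$. The opposite estimate, and the negative statements in (a) and (c), are shown in Section~\ref{sec:violation} using vectors in $\D_\infty$. Part (d) is Theorem~\ref{thm:const} for form domains.
\end{proof}

\subsection{The energy density as an integral of squares}\label{sec:squares}

For $v,w\in\hk_0$, consider $A=a(v)+a^\ast(w)$, closed from the finite-particle vectors. It is affiliated with $\M$, and its adjoint is the closure of $a^\ast(v)+a(w)$. Setting $\|A\psi\|=\infty$ for $\psi\notin\dom A$, we therefore have
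\begin{equation}\label{eq:lsc}
  \|A\psi\|=\sup_\Phi\big|\big((a^\ast(v)+a(w))\Phi,\psi\big)\big| ,
\end{equation}
with $\Phi$ running over finite-particle unit vectors. In particular, $\|A\psi\|$ is lower semicontinuous in $(v,w,\psi)$. The symbol of $A$ is $A[z]\coloneqq(v,z)+(z,w)$, so that $W(z)^\ast AW(z)=A+A[z]$. For $j\ge1$, put
\begin{equation}
  G_j(\nu)\coloneqq\frac{1}{\nu(1+\nu^j)},\qquad\gamma_j\coloneqq\sup_{\nu>0}\frac{1}{(e^\nu-1)\,G_j(\nu)}<\infty .
\end{equation}

\begin{proposition}\label{prop:squares}
There are $j\ge1$, a $\sigma$-finite measure space $(Y,\mu)$ and a measurable family $A_y=a(v_y)+a^\ast(w_y)$ with $v_y,w_y\in\hk_0$ such that
\begin{align}
  I\coloneqq\int\Big(\|w_y\|^2+\|G_j(K)^{1/2}v_y\|^2+\|G_j(K)^{1/2}w_y\|^2\Big)\di\mu(y)&<\infty,\label{eq:I}\\
  \int|A_y[z]|^2\,\di\mu(y)&=Q_f[u_z],\label{eq:classical}\\
  \ft[\psi]\coloneqq\int\|A_y\psi\|^2\,\di\mu(y)&=(\psi,h(f)\psi)+c_0\|\psi\|^2\label{eq:quantum}
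\end{align}
for all $z\in\hk_c$ and $\psi\in\D_\infty$, where $c_0\coloneqq\ft[\Omega]<\infty$.
\end{proposition}
\begin{proof}
Let $\csf_0\subset\csf$ be the projection of $\supp f$. Using local frames and a partition of unity, write $h[u]=\sum_i(P_iu)^2$ on $\supp f$ as a finite sum, with $P_i=\sum_Dc_{iD}\,D$. Here the $c_{iD}\in\ccs(\spt)$ are real, and $D$ runs through $1$, $\partial_t$ and finitely many vector fields on $\csf$.

The bound $\|B\zeta\|\ge m\|N\zeta\|$ controls $\zeta$ locally in $L^2$. By interior elliptic regularity and Sobolev embedding, there is hence an integer $M\ge1$ such that
\begin{equation}
  \|\zeta\|_{C^1(\csf_0)}+\|B\zeta\|_{C^0(\csf_0)}\le C\,\|B(1+B)^M\zeta\|,\qquad\zeta\in\hk_c .
\end{equation}
Put $\vartheta(\nu)=\nu^{1/2}(1+\nu)^M$ and apply this to $\zeta=(2B)^{-1/2}z$. The Riesz theorem yields vectors $\eta_{D,\bx}\in\hk$, bounded and weakly continuous in $\bx\in\csf_0$, with
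\begin{equation}
  Du_z(t,\bx)=2\re\big(\eta_{D,\bx},\vartheta(B)e^{-itB}z\big).
\end{equation}
Correspondingly, $D\phi(t,\bx)$ is $a+a^\ast$ evaluated on the generalized vector $e^{itB}\vartheta(B)\eta_{D,\bx}$. As $\vartheta(B)(1+n)^{1/2}$ is bounded by a polynomial in $B$, the part of $D\phi(t,\bx)$ containing the Fock annihilators $b$ maps $\D_\infty$ into itself and is smooth in $t$ there. This gives meaning to the Wick products on $\D_\infty$.

By Lemma~\ref{lem:bony}, we have $Nf=g_1^2+g_2^2$ with real functions $g_l(\cdot,\bx)$ that are bounded in $H^{M+1}(\R)$ and measurable in $\bx$. Let $y=(i,l,\bx,\alpha)$ with $\bx\in\csf_0$ and $\alpha>0$, let $\mu$ be counting measure times $\pi^{-1}\dvol_\csf\,\di\alpha$, and set
\begin{equation}
  A_y=\int g_l(t,\bx)\,e^{i\alpha t}\,P_i\phi(t,\bx)\,\di t .
\end{equation}
Explicitly, with $\hat g_D(\nu)=\int g_l(t,\bx)c_{iD}(t,\bx)e^{i\nu t}\di t$,
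\begin{equation}
  v_y=\sum_D\hat g_D(B-\alpha)\vartheta(B)\eta_{D,\bx},\qquad
  w_y=\sum_D\hat g_D(B+\alpha)\vartheta(B)\eta_{D,\bx}.
\end{equation}
We have $|\hat g_D(\nu)|\le C(1+|\nu|)^{-M-1}$ uniformly in $\bx$, so $v_y,w_y\in\hk_0$. With $j=2M$, the functions
\begin{equation}
  \vartheta(\nu)^2\int_0^\infty|\hat g_D(\nu+\alpha)|^2\di\alpha
  \quad\text{and}\quad
  \vartheta(\nu)^2G_j(\beta\nu)\int_\R|\hat g_D(\alpha)|^2\di\alpha
\end{equation}
are bounded for $\nu>0$, again uniformly in $\bx$. The spectral theorem now gives \eqref{eq:I}. Since $\|A_y\Omega\|^2=\|n^{1/2}v_y\|^2+\|(1+n)^{1/2}w_y\|^2$ and $n\le\gamma_jG_j(K)$, it also gives $c_0<\infty$.

The symbol $A_y[z]$ is the Fourier transform in $t$ of the real function $g_lP_iu_z$. Hence \eqref{eq:classical} is Plancherel's formula, with $\dvol_\spt=N\di t\,\dvol_\csf$. Finally, for $\psi\in\D_\infty$, Wick's theorem yields
\begin{equation}
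  \|A_y\psi\|^2-\|A_y\Omega\|^2\|\psi\|^2=\iint g_l(t,\bx)g_l(t',\bx)e^{i\alpha(t'-t)}\big(\psi,\normord{P_i\phi(t,\bx)P_i\phi(t',\bx)}\psi\big)\,\di t\,\di t' .
\end{equation}
The expectation value on the right is smooth and symmetric in $t,t'$. So the right-hand side is even and integrable in $\alpha$, and $\pi^{-1}\int_0^\infty\di\alpha$ restricts its integrand to the diagonal $t=t'$, as in \cite{Few00}. Summing over $i,l$ and integrating over $\bx$ gives \eqref{eq:quantum}.
\end{proof}

The integral in \eqref{eq:quantum} defines $\ft[\psi]\in[0,\infty]$ for all $\psi\in\Hil$. It is lower semicontinuous by Fatou's lemma, and invariant under the unitaries of $\M'$. Hence $\ft$ is the closed form of a positive selfadjoint operator affiliated with $\M$. This operator is our $h(f)+c_0$; Theorem~\ref{thm:free} holds for any choice made in its construction.

\subsection{An entropy bound}\label{sec:entropy}

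We now show that the classical estimate $Q_f\le\Lambda(f)E$ survives quantization, with an arbitrarily small loss in the coefficient, if $\beta E$ is replaced by relative entropy. The case of finitely many modes is Lemma~\ref{lem:finite}, whose constant does not depend on the number of modes.

\begin{proposition}\label{prop:entropy}
For every $s>\Lambda(f)/\beta$ there is $c\ge0$ such that $\ft[\chi]\le s\,S(\omega_\chi\|\omega)+c$ for all unit vectors $\chi\in\Hil$, where $\omega_\chi$ is the state induced by $\chi$ on $\M$.
\end{proposition}
\begin{proof}
Choose $\theta>1$ and $0<\epsilon<1$ with $\theta\Lambda(f)/\beta=(1-\epsilon)s$. Decompose $\hk$ into the spectral subspaces of $K$ for the intervals $[\theta^i,\theta^{i+1})$, $i\in\mathbb Z$. Let $P$ be a finite-rank projection that is block diagonal for this decomposition, with finitely many nonzero blocks.

The $W(z)$, $z\in P\hk$, generate a type~I factor, which we identify with the bounded operators on the Fock space over $P\hk$. The restriction of $\omega$ to it is gauge invariant and quasifree with one-particle density $PnP$. It is therefore the Gibbs state of $\di\Gamma(K_P)$, where $K_P=\log(1+(PnP)^{-1})$ on $P\hk$. On the $i$-th block, $K_P$ has spectrum in $[\theta^i,\theta^{i+1}]$. Consequently, for $z\in P\hk$ and $v\in\hk_0$,
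\begin{equation}
  (z,Kz)\le\theta\,(z,K_Pz),\qquad\|G_j(K_P)^{1/2}Pv\|^2\le\theta^{j+1}\|G_j(K)^{1/2}v\|^2 .
\end{equation}
The operators $A_y^P=a(Pv_y)+a^\ast(Pw_y)$ have the same symbols on $P\hk$ as the $A_y$. By \eqref{eq:classical} and \eqref{eq:uz},
\begin{equation}
  \int|A^P_y[z]|^2\di\mu(y)\le\frac{\Lambda(f)}\beta(z,Kz)\le(1-\epsilon)\,s\,(z,K_Pz),\qquad z\in P\hk .
\end{equation}
Thus Lemma~\ref{lem:finite} applies to the family $s^{-1/2}A_y^P$. Together with the monotonicity of relative entropy, it gives
\begin{equation}
  \int\|A_y^P\chi\|^2\di\mu(y)\le s\,S(\omega_\chi\|\omega)+C_{\epsilon,j}\,\theta^{j+1}I .
\end{equation}
Let $P$ increase to $1$ along a sequence of such projections. They converge strongly in $\hk_0$, because the graph norm is equivalent to a weighted sum over the blocks. The claim follows from \eqref{eq:lsc} and Fatou's lemma.
\end{proof}

\subsection{Violation of bounds}\label{sec:violation}

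To complete the proof of Theorem~\ref{thm:free}, we excite either the system or the bath coherently. Let $z\in\hk_c$ and $\psi_z=W(z)\Omega$. Since $(\Omega,A_y\Omega)=0$, we have $\ft[\psi_z]=c_0+Q_f[u_z]$. Since $JW(z)J$ is a unitary in $\M'$, we have $\ft[J\psi_z]=c_0$. Hence
\begin{equation}\label{eq:coherent}
  (\psi_z,\ell(f)\psi_z)=Q_f[u_z],\qquad(J\psi_z,\ell(f)J\psi_z)=-Q_f[u_z].
\end{equation}
Here $\|\psi_z\|_p=1$ for all $p$, and $\|J\psi_z\|=1$. Scaling up a $z$ with $Q_f[u_z]>0$, we see that $\ell(f)$ is not $L^p$-bounded above for any $p\le\infty$, and not $L^2$-bounded below. This completes (a).

The bath state $\sigma=\sigma_{J\psi_z}$ equals $\omega(W(z)^\ast\,\cdot\,W(z))$, so that $\Delta_{\sigma,\omega}=W(z)\Delta W(z)^\ast$. The vector $W(z)^\ast\Omega$ is coherent with amplitude $\zeta=-(1+n)^{1/2}z\oplus\overline{n^{1/2}z}$. Writing $\Delta=\Gamma(\delta)$, we have $\|\Delta^{\alpha/2}W(z)^\ast\Omega\|^2=\exp(\zeta,(\delta^\alpha-1)\zeta)$. As in the known entropy computations for coherent states \cite{CGP19,FS25}, we obtain for $\alpha>1$
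\begin{equation}
  d_\alpha[z]\coloneqq D_\alpha(\sigma\|\omega)=\frac1{\alpha-1}\Big(z,\big[(1+n)(e^{-\alpha K}-1)+n(e^{\alpha K}-1)\big]z\Big).
\end{equation}
The square bracket vanishes at $\alpha=1$, with derivative $K$. Therefore $d_\alpha[z]\to\beta E[u_z]$ as $\alpha\downarrow1$.

By \eqref{eq:renyi} and \eqref{eq:coherent}, we have $C_p(f)\ge Q_f[u_z]\exp(-d_{p/2}[z]/q)$. Both $Q_f[u_z]$ and $d_{p/2}[z]$ are quadratic in $z$. Given $z\ne0$, we apply this inequality to the multiple of $z$ for which $d_{p/2}$ equals $q$, and find
\begin{equation}
  C_p(f)\ge\frac qe\,\frac{Q_f[u_z]}{d_{p/2}[z]},\qquad\text{hence}\qquad
  \liminf_{p\downarrow2}\,(p-2)C_p(f)\ge\frac2{e\beta}\,\frac{Q_f[u_z]}{E[u_z]}.
\end{equation}
The supremum over $z$ completes (b). Finally, \eqref{eq:renyi} gives $S(\sigma\|\omega)\le\beta E[u_z]$. If the inequality in (c) holds for some $s\ge0$, then $Q_f[u_z]\le s\beta E[u_z]+c$ for all $z$, and scaling shows that $\Lambda(f)\le s\beta$. A bound with $s<0$ would imply one with $s=0$. This completes (c).

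\section{Examples}\label{sec:examples}

\subsection{Minkowski space and the Rindler wedge}

Minkowski space is the case $N=1$. The wedge $x^1>|x^0|$ is the case $N=x^1$, where the state with $\beta=2\pi$ is the restriction of the vacuum \cite{Kay85b}. The boost density used in \cite[Sec.~5]{BCS25} is a positive definite quadratic form in $(u,\di u)$ inside the wedge, so it is among our densities $h$. In both cases $B$ has continuous spectrum and $\M$ is a type~III$_1$ factor \cite{Der06}. Hence all four parts of Theorem~\ref{thm:free} apply.

The polynomial domains of \cite{BCS25} lie in $\D_\infty$, so our lower bounds hold on them. For $p<\infty$, nontriviality holds on these smaller domains as well. Indeed, for selfadjoint $X\in\M$, Lemma~\ref{lem:dual} gives
\begin{equation}
  \|X\Omega\|_p^2=\|X^2\|_{p/2,\omega}\le\omega(|X|^p)^{2/p},
\end{equation}
and by truncation this extends to $X=\phi(g)$ with real $g$. As $\phi(g)$ is Gaussian, $\|\phi(g)\Omega\|_p$ is at most a $p$-dependent multiple of $\|\phi(g)\Omega\|$. The sequences that violate the upper $L^4$ bound in \cite[Secs.~4.3 and~5.2]{BCS25} are of this form, and thus remain bounded in every such $L^p$.

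The number $\Lambda(f)$ can often be read off. On Minkowski space, let $f(t,\bx)=f_T(t)f_S(\bx)$, where $f_T\ge0$ has integral $1$ and support in $[-\tau,\tau]$, and where $0\le f_S\le1$ equals $1$ on a ball of radius larger than $\tau$. Energy conservation gives $\Lambda(f)\le1$. By finite propagation speed, equality is attained by Cauchy data supported near the centre of the ball. Therefore
\begin{equation}
  C_p(f)\sim\frac{2}{e\beta\,(p-2)}\qquad(p\downarrow2),
\end{equation}
independently of the mass, the dimension and the shape of $f$.

\subsection{Chiral conformal field theories}

Corollary~\ref{cor:dichotomy} also applies beyond linear fields. Consider a chiral conformal net in its vacuum sector, with a stress tensor $\Theta$ of central charge $c>0$ as in \cite{FH05}. The algebra $\M$ of the half-line $v>0$ is a type~III$_1$ factor whose modular group acts by dilations, and $J\Theta(v)J=\Theta(-v)$ \cite{GF93}. The dilation density is $h(v)=v\Theta(v)$. For nonzero $0\le f\in\ccs(0,\infty)$, set $F(v)=vf(v)$ and $T=\Theta(F)$.

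The vacuum lies in the domain of all powers of $T$. The Schwarzian transformation law, applied to rapidly oscillating diffeomorphisms, shows that $T$ is unbounded above. By the sharp QEI of \cite[Theorem~4.1]{FH05}, we have $\lambda_T=-\frac c{12\pi}\int((\sqrt F)')^2$. Hence $\ell(f)$ fulfills a nontrivial $L^p$ inequality exactly for $2<p\le\infty$. Using \eqref{eq:special} and $\|\Delta^{1/4}T\Omega\|^2=(T\Omega,JT\Omega)$, two of the optimal constants become explicit:
\begin{equation}
  C_\infty=\frac c{12\pi}\int\big((\sqrt F)'\big)^2\di v,\qquad
  C_4^2=C_\infty^2+\frac c{8\pi^2}\iint\frac{F(v)F(v')}{(v+v')^4}\,\di v\,\di v' .
\end{equation}

\subsection{Nonminimal coupling}

The second alternative of the dichotomy occurs as well. On Minkowski space, the nonminimally coupled energy density is $h_\xi=h-\xi\nabla^2\normord{\phi^2}$, $\xi\ne0$; for its lack of state-independent QEIs see \cite{FO08}. It differs from $h$ by a spatial divergence, so $\ell_\xi=h_\xi-Jh_\xi J$ integrates to the same Liouvillian as $\ell$.

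Choose compactly supported Cauchy data with $u=1$ and $\di u=0$ at the origin, and with $\xi\nabla^2u$ large there. Then $h_\xi[u](0)=m^2/2-2\xi\nabla^2u(0)<0$. For every nonzero $f\ge0$ supported close enough to the origin, the Weyl operators shifting $\phi$ by $ru$ generate vectors of $L^p$ norm $1$ in which $\ell_\xi(f)$ has expectation value $r^2\int fh_\xi[u]$. This tends to $-\infty$ as $r\to\infty$. Thus $\ell_\xi(f)$ obeys no lower $L^p$ bound, not even for $p=\infty$.

\section{Conclusions}\label{sec:concl}

The exponent $4$ plays no distinguished role in quantum $L^p$ inequalities for the Liouvillian density. For type~III factors, these inequalities hold for all $p>2$ or for none, and they are equivalent to a state-independent QEI. In particular, the QEI that serves as input in \cite{BCS25} cannot be dispensed with. For free fields, the divergence of the optimal constants at $p=2$ is governed by the temperature and by a classical variational problem.

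Some questions are not answered here. We have not decided whether Theorem~\ref{thm:free}(c) holds at the single value $s=\Lambda(f)/\beta$. The formula for $C_p$ involves the optimal QEI constant, which is known explicitly only in special cases. Finally, Corollary~\ref{cor:dichotomy} identifies the problem for interacting theories with the existence problem for state-independent QEIs, but it does not solve that problem.

\appendix

\section{Quadratic Hamiltonians with finitely many modes}\label{app:finite}

In this appendix, $\hk$ is finite dimensional, $K>0$ is a matrix on it, and $a,a^\ast$ act on the Fock space over $\hk$. We let $\omega$ be the Gibbs state of $\di\Gamma(K)$.

\begin{lemma}\label{lem:finite}
Let $0<\epsilon<1$ and $j\ge1$. Let $A_y=a(v_y)+a^\ast(w_y)$ be a measurable family for which the integral $I$ in \eqref{eq:I} is finite, and suppose that
\begin{equation*}
  Q[z]\coloneqq\int|A_y[z]|^2\di\mu(y)\le(1-\epsilon)(z,Kz)\qquad\text{for all }z\in\hk .
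\end{equation*}
Then every normal state $\sigma$ satisfies
\begin{equation*}
  \int\sigma(A_y^\ast A_y)\,\di\mu(y)\le S(\sigma\|\omega)+C_{\epsilon,j}\,I,\qquad C_{\epsilon,j}\coloneqq2\epsilon^{-1}+\gamma_j\epsilon^{-j-1}.
\end{equation*}
\end{lemma}
\begin{proof}
The quadratic Hamiltonian $H=\di\Gamma(K)-\int A_y^\ast A_y\,\di\mu$ has the positive definite classical part $(z,Kz)-Q[z]$. By Williamson's theorem \cite{Ser17}, it is a sum of oscillators with frequencies $\nu_i>0$ and some ground state energy $E_0$. Let $k_i$ be the eigenvalues of $K$, with both lists in increasing order, and put $F(\nu)=-\log(1-e^{-\nu})$.

We may assume $S(\sigma\|\omega)<\infty$. Then $\sigma(\di\Gamma(K))$ is finite, being at most $2S(\sigma\|\omega)+2\log\omega(e^{\di\Gamma(K)/2})$. With $S(\sigma)$ the von Neumann entropy, the definition of relative entropy and the Gibbs variational principle give
\begin{equation*}
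  S(\sigma\|\omega)=\sigma(\di\Gamma(K))-S(\sigma)+\sum_iF(k_i),\qquad\sigma(H)-S(\sigma)\ge E_0-\sum_iF(\nu_i).
\end{equation*}
Consequently,
\begin{equation}\label{eq:gibbs}
  \int\sigma(A_y^\ast A_y)\,\di\mu\le S(\sigma\|\omega)-E_0+\sum_i\big(F(\nu_i)-F(k_i)\big).
\end{equation}
We estimate the last two terms separately.

\emph{The ground state energy.} The ground state $\Psi$ of $H$ is a centred pure Gaussian state. By the Bloch--Messiah decomposition \cite{Ser17}, there are an orthonormal basis $(e_i)$ of $\hk$ and numbers $r_i\ge0$ such that $a(e_i)=\tilde a_i\cosh r_i+\tilde a_i^\ast\sinh r_i$, where the $\tilde a_i$ are canonical annihilators with $\tilde a_i\Psi=0$. Hence $(\Psi,\di\Gamma(K)\Psi)=\sum_i(e_i,Ke_i)\sinh^2r_i$, and
\begin{equation}
  \|A_y\Psi\|^2=\sum_i\big|A_y[e_i]\sinh r_i+e^{-r_i}(e_i,w_y)\big|^2
  \le(1+\epsilon)\sum_i|A_y[e_i]|^2\sinh^2r_i+(1+\epsilon^{-1})\|w_y\|^2 .
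\end{equation}
After integration over $y$, the first term on the right is at most $(1-\epsilon^2)(\Psi,\di\Gamma(K)\Psi)$. Therefore $-E_0\le2\epsilon^{-1}I$.

\emph{The thermal part.} Regard $\hk$ as a real Euclidean space with complex structure $\iota$; traces and determinants now refer to this real space. Define a symmetric matrix $X$ by $Q[z]=\re(K^{1/2}z,XK^{1/2}z)$, so that $0\le X\le1-\epsilon$. Set $Z=(1-X)^{-1}$ and $R=Z^{1/2}K^{-1/2}$.

The eigenvalues of $\iota K^{1/2}(1-X)K^{1/2}$ are $\pm i\nu_i$. Hence the antisymmetric matrix $R\iota R^T$ has the singular values $1/\nu_i$, each occurring twice. Since $K^{-1}\iota=Z^{-1/2}(R\iota R^T)Z^{-1/2}$ and $Z^{-1/2}$ is a contraction, we have $\nu_i\le k_i$.

By Horn's inequality \cite{Bha97}, the singular values of $R\iota R^T$ are log-majorized by the eigenvalues of $RR^T=Z^{1/2}K^{-1}Z^{1/2}$. By Araki's inequality \cite{Ara90}, the eigenvalues of $(Z^{1/2}K^{-1}Z^{1/2})^j$ are log-majorized by those of $Z^{j/2}K^{-j}Z^{j/2}$. Put $F_j(\nu)=\log(1+\nu^{-j})$. As $t\mapsto\log(1+e^t)$ is convex and increasing, we obtain
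\begin{equation}
  2\sum_iF_j(\nu_i)\le\log\det\big(1+Z^{j/2}K^{-j}Z^{j/2}\big)=\log\det(K^j+Z^j)-\log\det K^j .
\end{equation}
For $Z=1$ the right-hand side is $2\sum_iF_j(k_i)$. Concavity of $\log\det$, and the bound $Z^j-1\le j\epsilon^{-j-1}X$, thus give
\begin{equation}
  2\sum_i\big(F_j(\nu_i)-F_j(k_i)\big)\le\tr\big((1+K^j)^{-1}(Z^j-1)\big)\le j\epsilon^{-j-1}\tr\big((1+K^j)^{-1}X\big).
\end{equation}
We evaluate the trace in the real basis $f_i,\iota f_i$, where the $f_i$ are orthonormal eigenvectors of $K$. Since $|A_y[f_i]|^2+|A_y[\iota f_i]|^2=2|(f_i,v_y)|^2+2|(f_i,w_y)|^2$,
\begin{equation}
  \tr\big((1+K^j)^{-1}X\big)=\sum_iG_j(k_i)\big(Q[f_i]+Q[\iota f_i]\big)\le2I .
\end{equation}
Finally, $-F'(\nu)=(e^\nu-1)^{-1}\le\gamma_jG_j(\nu)=-(\gamma_j/j)F_j'(\nu)$. Integrating over $[\nu_i,k_i]$ and summing, we find $\sum_i(F(\nu_i)-F(k_i))\le\gamma_j\epsilon^{-j-1}I$. Inserting both estimates into \eqref{eq:gibbs} proves the lemma.
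\end{proof}

\section{Nonnegative functions as sums of squares}\label{app:bony}

Bony proved that every nonnegative $C^{2r}$ function on an open interval is the sum of the squares of two $C^r$ functions \cite[Th\'eor\`eme~1]{Bon05}. We need uniformity and measurability in a parameter, both of which can be deduced from this statement.

\begin{lemma}\label{lem:bony}
Let $0\le f\in\ccs(\R\times\csf)$ and $r\in\mathbb N$, $r\ge1$. Then $f=g_1^2+g_2^2$ with real functions $g_l$ such that $\bx\mapsto g_l(\cdot,\bx)$ is a bounded Borel map into $H^r(\R)$.
\end{lemma}
\begin{proof}
After an affine change of $t$, we may assume $\supp f\subset[\frac14,\frac34]\times\csf$. For $0\le\varphi\in\ccs(\R)$, let $\mathsf s(\varphi)$ be the infimum of $\|g_1^{(r)}\|_2^2+\|g_2^{(r)}\|_2^2$ over real $g_l\in H^r(\R)$ with $g_1^2+g_2^2=\varphi$. Such $g_l$ vanish wherever $\varphi$ does, and $\mathsf s(\varphi)<\infty$ by Bony's theorem.

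Suppose that $\mathsf s(f(\cdot,\bx))$ is unbounded in $\bx$. Choose $\varphi_i=f(\cdot,\bx_i)$ with $\mathsf s(\varphi_i)\ge2^{i^2}$. Each derivative of the $\varphi_i$ is bounded uniformly in $i$, so
\begin{equation}
  \Phi(t)\coloneqq\sum_{i\ge1}2^{-i^2}\varphi_i(2^it-1)
\end{equation}
is nonnegative and belongs to $\ccs(\R)$. Its $i$-th term is supported in the interior of $[2^{-i},2^{1-i}]$. Any decomposition of $\Phi$ into two squares restricts, after rescaling, to one of $\varphi_i$. This interval therefore contributes at least $2^{-i^2}2^{i(2r-1)}\mathsf s(\varphi_i)\ge1$ to the squared norms of the $r$-th derivatives. Summing over $i$ gives $\mathsf s(\Phi)=\infty$, a contradiction.

By Poincar\'e's inequality, every $f(\cdot,\bx)$ thus has a decomposition with $g_1,g_2$ in a fixed closed ball $\mathcal B$ of the space of real $H^r$ functions supported in $[0,1]$. In the weak topology, $\mathcal B$ is compact and metrizable, and weak convergence in it implies pointwise convergence. Hence $\{(\bx,g_1,g_2):g_1^2+g_2^2=f(\cdot,\bx)\}$ is closed in $\csf\times\mathcal B^2$, with nonempty compact sections. Such a set has a Borel section \cite[Theorem~18.18]{Kec95}, and the weak and norm Borel structures on $\mathcal B$ agree.
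\end{proof}

\end{document}
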